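# Exact Scaling of the Response Function in the Coarsening Dynamics of the Random Bond Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-temperature coarsening dynamics of the ferromagnetic random bond Ising chain on both sides of the crossover time $t^*$. In the activated regime before the crossover, we obtain the growth law, the autocorrelation function and the zero-field-cooled susceptibility in closed form. Growth is not algebraic: for uniform bonds, $L\propto 1/\ln(t^*/t)$. The response exponent is $az=-1$ for uniform bonds and $az=-1/\kappa$ for a bond density with edge exponent $\kappa$. It is therefore neither zero nor universal in this regime, contrary to the picture drawn from simulations. Beyond the crossover, we prove that $a=0$ and super-universality are restored, and we find the exact diffusion constant.

---

A ferromagnet quenched to low temperature orders through the growth of domains of typical size $L(t)$ [1]. Two-time quantities then obey scaling. In particular, the zero-field-cooled susceptibility, which measures the response to a field applied during $(s,t)$, takes the form

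$$\chi(t,s)\sim L(s)^{-az}f_\chi\big[L(t)/L(s)\big].\tag{1}$$

Quenched disorder pins the domain walls and slows the growth. The hypothesis of *super-universality* (SU) states that it changes nothing else, so that the scaling functions are those of the pure system.

Lippiello, Mukherjee, Puri and Zannetti [2] tested these ideas by simulating the random bond Ising model. In $d=1$, they reported a power law with a disorder-dependent exponent, a crossover to diffusive growth at a time $t^*$, a violation of SU, and $a=0$. Together with their $d=2$ data, this supported a universal value $az=(d-1)/2$. A longer study [3] concluded that in $d=1$ the exponent vanishes in the pre-asymptotic regime as well, and left the origin of the disorder-dependent growth exponent open. Earlier work on chains with an unbounded range of couplings used barrier arguments, simplified growth models and simulations [4]. To our knowledge, the scaling functions of the model of Ref. [2] have not been calculated.

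In this letter, we calculate them on both sides of the crossover, with proofs. We borrow two ideas from the solution of the random *field* chain by Fisher, Le Doussal and Monthus [5]: walls sit at the extrema selected by the threshold $T\ln t$, and the response comes from rare degeneracies. Decimation schemes for a single particle among traps and barriers were developed in Ref. [6].

Consider $\mathcal H=-\sum_j J_j\sigma_j\sigma_{j+1}$ on the infinite chain, where bond $j$ joins sites $j$ and $j+1$. A wall on bond $j$ costs the energy $x_j=2J_j$. The $x_j$ are independent, with a density $f$ supported and continuous on $[x_-,x_+]$ and positive in its interior, where $x_->0$. We put

$$\Delta=x_+-x_-,\qquad t^*=e^{\Delta/T}.$$

In the *uniform model* of Ref. [2], $J_j$ is uniform on $(1-\epsilon,1+\epsilon)$, so $\Delta=4\epsilon$. We take $0<\epsilon<1$.

The spins start independent and unbiased, and each is updated at unit rate by the Glauber heat-bath rule. An overbar denotes the disorder average. We define $1/L$ as the mean wall density, $C(t,s)=\overline{\langle\sigma_0(t)\sigma_0(s)\rangle}$, and $\chi(t,s)=\overline{\partial_h\langle\sigma_0(t)\rangle}\,|_{h=0}$ for a field $h$ on site $0$. (Counting the sites next to a wall, as in Ref. [2], halves $L$.)

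The *activated limit* is $T\to0$ with

$$T\ln u\to\Gamma_u\in(0,\Delta)\quad\text{for } u=t,\ s,\ t-s,\qquad s/t\to q\in[0,1].$$

We write $\Gamma=\Gamma_t$ and $\delta_u=\Delta-\Gamma_u$. The sign $\simeq$ means that the ratio tends to one, and $c$ denotes constants independent of $T$ and of the sample.

**Theorem 1.** *For the uniform model in the activated limit, with $\eta=L(s)/L(t)$,*

$$L(t)\simeq\frac{6\ln t^*}{\ln(t^*/t)},\tag{2}$$

$$C(t,s)\simeq\frac2\eta\Big[e^{1-\eta}-e\,(1-\eta)\Big]-\frac\eta3\Big[e^{1-\eta}+2\Big],\tag{3}$$

$$\chi(t,s)\simeq\frac{L(t)}{36\,\epsilon}\left[2-\frac st+\frac{L(t-s)^2-L(s)^2}{L(t)^2}\right].\tag{4}$$

*Thus $az=-1$. For general $f$, the limits of $1/L$ and $\chi$ are given by Eqs. (9) and (22). If $f$ behaves as a positive multiple of $|x-x_\pm|^{\kappa-1}$ at both edges, with $\kappa\ge1$, these limits obey Eq. (1) at large $L$ with $az=-1/\kappa$.*

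**Theorem 2.** *In the uniform model, let $T\to0$ at fixed $\epsilon/T$, and then $t\to\infty$ at fixed $s/t\in(0,1)$. Then*

$$L\simeq\sqrt{4\pi Dt},\qquad D=\left[\frac{2\epsilon/T}{\sinh(2\epsilon/T)}\right]^2,\tag{5}$$

$$C\to\frac2\pi\arcsin\sqrt{\frac{2s}{t+s}},\qquad T\chi\to\frac{\sqrt2}{\pi}\arccos\sqrt{\frac st}.\tag{6}$$

The functions in Eq. (6) are those of the pure chain [7].

Let us first map the dynamics onto random walks [8]. Define

$$c_j=\sinh(x_j/T),\qquad r_j=1/c_j,\qquad m_i=\cosh(x_{i-1}/T)+\cosh(x_i/T).$$

An updated spin $i$ has mean $(c_{i-1}\sigma_{i-1}+c_i\sigma_{i+1})/m_i$. It therefore copies its neighbor across bond $j$ with probability $c_j/m_i$, and is otherwise drawn afresh.

Tracing the copies backward in time gives the *spin walk* $X$. It has transition probabilities $p_u$, reversible weights $m_i$ and resistances $r_j$. Fresh draws kill it at the rate $(e^{-x_{i-1}/T}+e^{-x_i/T})/m_i$. Quantities that include this killing carry a dagger. The correlation $\langle\sigma_n\sigma_{n'}\rangle_u$ is the probability that independent walks from $n$ and $n'$ meet before time $u$ and before either is killed. Also,

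$$C(t,s)=\overline{\sum_n p^\dagger_{t-s}(0,n)\,\langle\sigma_n\sigma_0\rangle_s}.\tag{7}$$

Let $S_{nn'}(u)$ be the probability that two unkilled walks have not met by time $u$, and let $S_n=S_{n,n+1}$.

The *wall walk* $W$ lives on the bonds. It jumps from $n$ to $n+1$ at rate $c_n/m_{n+1}$, and to $n-1$ at rate $c_n/m_n$. It has transition probabilities $w_u$, reversible weights $r_n$ and resistances $m_i$. Applying the two generators to the indicator of $\{i\le n\}$ gives the Siegmund duality

$$P_i(X_u\le n)=P_n(W_u\ge i).\tag{8}$$

We now turn to the growth law. Call bond $j$ a $\Gamma$-*well* if, on each side, an energy above $x_j+\Gamma$ occurs before any energy below $x_j$. Define a $\Gamma$-*peak* by reversing all energies. The lowest bond between two consecutive peaks is a well, and the highest bond between two consecutive wells is a peak, so they alternate. The bonds strictly between consecutive peaks form a *cell*. The sites between consecutive wells form a *block*.

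**Lemma.** *Fix a typical sample and let $T\ln t\to\Gamma$. With probability tending to one, a spin walk survives up to time $t$, crosses no well, and ends on one of the two sites of the peak of its block. Hence $\langle\sigma_n\sigma_{n'}\rangle_t$ and $1-S_{nn'}(t)$ tend to $1$ for sites in the same block, and to $0$ otherwise.*

*Proof.* Start the walk between consecutive peaks, and stop it when it reaches a site of either. Its mean time at site $i$ is at most $m_i\min(R_L,R_R)$, where $R_L$ and $R_R$ are the resistances from $i$ to the two stopping sites.

No bond $n$ of the cell has energies below $x_n-\Gamma$ on both sides within the cell, because the highest bond between them would be another peak. So the mean stopping time is $O(e^{(\Gamma-\gamma)/T})$ for some $\gamma>0$, which is $o(t)$. The same occupation bound shows that the killing probability vanishes. The well dominates the resistance of the cell, so with probability tending to one the walk reaches the peak $M$ on its own side without crossing the well.

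From then on, reversibility bounds the probability of being at site $i$ by $m_i/c_M$. This has three consequences:

- An adjacent well $b$ is crossed before time $t$ with probability at most $2tc_b/c_M\to0$.
- Killing inside the block has probability $O(t/c_M)\to0$.
- The sites of the block other than those of $M$ are occupied with vanishing probability.

Finally, two walks that are on the same peak at time $t/2$ meet within a further time of order one, since they cross $M$ at a rate tending to $1$ and leave it at a rate tending to $0$. ∎

The proof also applies to energies that converge as $T\to0$, including two peaks of equal limiting height separated by a well. If a cell has two tied wells, each walk still settles on one of the two adjacent peaks. Coalescing walks started between the peaks then form at most two clusters, so in all cases

$$\limsup\sum_{n\in\text{cell}}S_n(t)\le1.$$

By the Lemma, each well carries a wall with limiting probability $1/2$, and the other bonds carry none. Let $F$ be the distribution function of $x_j$, and put

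$$F^c=1-F,\qquad Q_\Gamma(v)=F(v)+F^c(v+\Gamma).$$

A bond of energy $v$ passes the test for a well on one side with probability $F^c(v+\Gamma)/Q_\Gamma(v)$. Therefore

$$\frac1{L(t)}\to\frac12\int_{x_-}^{x_+-\Gamma}dv\,f(v)\left[\frac{F^c(v+\Gamma)}{Q_\Gamma(v)}\right]^2.\tag{9}$$

For uniform bonds, $Q_\Gamma=\delta_t/\Delta$ and Eq. (9) equals $\delta_t/(6\Delta)$. This proves Eq. (2).

The logarithmic slope of this law is $1/\ln(t^*/t)$. It depends only on $t/t^*$, as observed in Ref. [2]. At early times it varies slowly and is close to $T/(4\epsilon)$, which accounts for an apparent power law with a disorder-dependent exponent.

Consider next the autocorrelation function. By Eq. (7) and the Lemma, $C$ tends to the probability that site $0$ shares its $\Gamma_s$-block with the peak of its $\Gamma_{t-s}$-block. Blocks only merge as the threshold grows, so this probability is $1$ if $\Gamma_s=\Gamma$.

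Otherwise $\Gamma_{t-s}=\Gamma$, and translation invariance gives

$$C\to\overline{\mathbf 1\{\text{bond }0\text{ is a }\Gamma\text{-peak}\}\,(\ell_++\ell_-)},$$

where $\ell_\pm$ are the distances to the adjacent $\Gamma_s$-wells.

Give each bond a height $\xi=(x-x_-)/\delta_s$ and a depth $\mu=(x_+-x)/\delta_s$. A rise from height $\xi$ to depth $\mu$ exceeds $\Gamma_s$ if $\xi+\mu<1$, and exceeds $\Gamma$ if $\xi+\mu<\eta$, where $\eta=\delta_t/\delta_s$. Let bond $0$ have depth $\mu_0<\eta$, and move to the right.

We first wait for a height below $1-\mu_0$, which starts a sequence of records, or for a depth below $\mu_0$, which disqualifies bond $0$. Given a record $\xi$, we wait for a lower height, or for a depth below $1-\xi$, which closes the sequence. The last record is the well. Each wait ends with probability $\delta_s/\Delta$ per bond, so its mean length is $\Delta/\delta_s$ whatever its outcome.

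Sequences of $N$ records ending at $\xi=1-\mu_0-\alpha$ have weight $\alpha^{N-1}d\alpha/(N-1)!$. Multiplying by $N$ and summing gives $(1+\alpha)e^\alpha d\alpha$. There are two cases:

- If $\alpha>1-\eta$, bond $0$ has already passed the test for a $\Gamma$-peak on this side. The sequence closes with probability $\alpha+\mu_0$.
- If $\alpha<1-\eta$, the closing depth must exceed $\mu_0$, which has probability $\alpha$. The test is then passed with probability $1-\mu_0/\eta$.

The mean of $\ell_+$ on the event of passing, in units of $\Delta/\delta_s$, is thus

$$
\begin{aligned}
E(\mu_0)&=\int_{1-\eta}^{1-\mu_0}(1+\alpha)(\alpha+\mu_0)e^\alpha d\alpha+\Big(1-\frac{\mu_0}\eta\Big)\int_0^{1-\eta}\alpha(1+\alpha)e^\alpha d\alpha\\
&=e^{1-\mu_0}-e^{1-\eta}+\Big(1-\frac{\mu_0}\eta\Big)\big(e^{1-\eta}-1\big).
\end{aligned}
$$

The left side passes independently with probability $1-\mu_0/\eta$. Hence

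$$C\to2\int_0^\eta\Big(1-\frac{\mu_0}{\eta}\Big)E(\mu_0)\,d\mu_0,$$

which evaluates to Eq. (3).

This proves the violation of SU. For small $\eta$, Eq. (3) behaves as $\frac23(e-1)\eta$, against $(2\sqrt2/\pi)\eta$ in the pure chain. Near $\eta=1$ it is linear, whereas the pure function has a square-root singularity.

Let us now discuss the response. Two values of the exponent have been proposed. A response proportional to the wall density gives $az=1$ [9]. A roughening argument gives $az=(d-1)/2$ [10], which vanishes in $d=1$. We shall see that neither holds in the activated regime. The calculation is more delicate than the previous ones, because $T\chi$ is of order $T$ and comes from rare samples.

*Step 1: reduction to a convolution.* Let $\varphi$ be the exchange field on spin $0$ divided by $T$. Linearizing the equation for $\langle\sigma_n\rangle$ in $h$ gives

$$T\chi=\overline{\int_s^tdu\,p^\dagger_{t-u}(0,0)\,\langle\operatorname{sech}^2\varphi\rangle_u}.$$

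Put $\vartheta=\tanh(x_{-1}/2T)\tanh(x_0/2T)$. Then $m_0\operatorname{sech}^2\varphi$ equals $2(1+\vartheta)/(1-\vartheta)$ if $\sigma_{-1}\ne\sigma_1$, and $2(1-\vartheta)/(1+\vartheta)$ otherwise.

The equilibrium correlation $\vartheta$ is the probability that the two walks ever meet before killing. Hence

$$S_{-1,1}\le1-\langle\sigma_{-1}\sigma_1\rangle_u\le S_{-1,1}+1-\vartheta.$$

Since $1-\vartheta\simeq r_{-1}+r_0$ uniformly in the sample,

$$T\chi=\big(2+o(1)\big)\,\overline I+O\Big(\overline{\textstyle\int_0^tK}\Big),\qquad I=\int_s^tK(t-u)\,g(u)\,du,\tag{10}$$

where

$$K(u)=\frac{p^\dagger_u(0,0)}{m_0},\qquad g(u)=\frac{S_{-1,1}(u)}{r_{-1}+r_0}.$$

Both functions are decreasing, $K$ by the spectral theorem and $g$ because it is proportional to a survival probability.

Let $B=\{-1,0\}$ be the two bonds at the origin. By Eq. (8), coalescing walks from sites $-1$ and $1$ lie on opposite sides of bond $n$ with probability $w_u(n,B)$. Coalescence also gives $S_{ii'}\le\sum_{i\le n<i'}S_n$. With the Markov property, for any bond $b$ and any $0\le t_1\le u$,

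$$w_u(b,B)\le S_{-1,1}(u)\le\sum_nS_n(t_1)\,w_{u-t_1}(n,B).\tag{11}$$

*Step 2: Laplace transforms.* A tilde denotes the Laplace transform with parameter $\lambda$. Put $\zeta_n=\lambda\cosh(x_n/T)$. Define the admittance $Y_+=Y_0$ of the right half-chain by the continued fraction

$$Y_n=\zeta_n+\big[r_n+(\zeta_n+Y_{n+1})^{-1}\big]^{-1}.$$

Define $Y_-$ in the same way from the bonds $-1,-2,\dots$. Killing replaces $\zeta_n$ by $\zeta_n+e^{-x_n/T}$. The tridiagonal resolvent equations of the two walks give

$$\tilde K=\frac1{Y_+^\dagger+Y_-^\dagger},\qquad \lambda\tilde w(0,0)=r_0\left[\frac1{Y_+-\zeta_0}+\frac1{Y_-+\zeta_0}\right]^{-1},\tag{12}$$

with the mirror formula for bond $-1$.

Set $G=[\tilde w(-1,-1)+\tilde w(0,0)]/(r_{-1}+r_0)$. Since $Y_+\ge\lambda c_0$, $Y_-\ge\lambda c_{-1}$ and $r_n\zeta_n\simeq\lambda$, Eq. (12) implies, for small $T$,

$$\lambda G\le4\min(Y_+,Y_-).\tag{13}$$

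Let $H_n=\mathbb E_ne^{-\lambda\tau_B}$, where $\tau_B$ is the time at which a wall from $n$ first reaches $B$. Equation (11) becomes

$$\frac{\tilde w(b,B)}{r_{-1}+r_0}\le\tilde g\le\int_0^{t_1}g+G\sum_nS_n(t_1)H_n.\tag{14}$$

Truncating the continued fraction at any $n\ge0$ gives

$$\Big(\sum_{0\le i<n}r_i+\frac1{A_n}\Big)^{-1}\le Y_+\le Y_+^\dagger\le c_n+2\sum_{0\le i\le n}\big(\zeta_i+e^{-x_i/T}\big).\tag{15}$$

Here $A_n=\zeta_n+(r_n+1/\zeta_n)^{-1}$, and $A_n\simeq2\lambda c_n$ as $\lambda\to0$.

Now read $x_0,x_1,\dots$ until the spread of the values first exceeds $T\ln t$, say at bond $l'$. There are two possibilities:

- *Well type.* The value $x_{l'}$ is the largest one read. Let $l$ be the position of the smallest, and put $y_+=x_l$.
- *Peak type.* The value $x_{l'}$ is the smallest one read. Let $l$ be the position of the largest, and put $y_+=x_l-T\ln t$.

All energies before $l'$ lie in $[y_+,y_++T\ln t]$. Using Eq. (15) with $n=l$ and $n=l'$, we find at $\lambda=1/t$

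$$\frac{e^{y_+/T}}{c\,(l'+1)}\le Y_+\le c\,(l'+1)\,e^{y_+/T}.\tag{16}$$

When the energies read have no ties or differences equal to $\Gamma$, and $\lambda t$ is fixed, the same choices give

$$Y_+\simeq Y_+^\dagger\simeq c_l\ \ \text{(well type)},\qquad Y_+\simeq Y_+^\dagger\simeq2\lambda c_l\ \ \text{(peak type)}.\tag{17}$$

Summing the geometric series over $l$ and $l'$, the limiting densities of $y_+=v$ for the two types are

$$\phi_w(v)=\frac{f(v)F^c(v+\Gamma)}{Q_\Gamma(v)^2},\qquad\phi_p(v)=\frac{f(v+\Gamma)F(v)}{Q_\Gamma(v)^2}.\tag{18}$$

The left half-chain gives an independent copy $y_-$, determined by a bond $j\le-1$.

*Step 3: only degenerate samples contribute.* Fix $\Gamma''\in(\Gamma,\Delta)$ and $v_0\in(x_-,x_+-\Gamma'')$. Group the bonds outside $B$ into consecutive triples. Call a triple a *gate* if its middle energy is below $v_0$ and its outer energies exceed $v_0+\Gamma''$. Gates occur independently with positive probability.

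A wall leaves the middle of a gate at a rate $o(1/t)$. So for small $T$, with $\lambda t$ bounded away from zero, $H_n\le2^{-\nu_n}$, where $\nu_n$ is the number of gates strictly between $n$ and $B$.

The sum $Z=\sum_n2^{-\nu_n}$ does not depend on $T$ and has finite moments of all orders. It bounds the number of bonds read on either side, because the reading stops by the first gate. Equations (13) and (14) with $t_1=0$ give

$$\lambda\tilde g\le4Z\min(Y_+,Y_-).\tag{19}$$

Splitting $I$ at $t/2$ and using monotonicity, and then Eqs. (12), (16) and (19), we obtain

$$I\le\frac{4e}t\,\tilde K(1/t)\,\tilde g(1/t)\le cZ^3e^{-|y_+-y_-|/T}.\tag{20}$$

Similarly $\int_0^tK\le cZe^{-x_-/T}$, so the error term in Eq. (10) is $o(T)$.

Decompose $\overline I$ according to $j$, $l$ and the two types. Change variable from $x_l$ to $\omega=(y_+-y_-)/T$. The Jacobian $T$ cancels the factor $T$ on the left of Eq. (10).

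Let $Z_{jl}$ be $Z$ computed without counting the triples that contain $j$ or $l$. It does not depend on $x_j$ or $x_l$, and $Z\le Z_{jl}\le4Z$. The new integrand is bounded by

$$c\,Z_{jl}^3\,e^{-|\omega|}\,\mathbf 1\{|j|,l\le Z_{jl}\}.$$

Summed over $j,l$ and integrated over $\omega$, this has mean at most $c\,\overline{Z^5}<\infty$. By dominated convergence, it suffices to find the limit of $I$ at fixed $\omega$, with all other energies fixed and typical.

In this limit $y_\pm\to v$. There are three cases: (a) both sides are of well type, (b) there is one of each type, and (c) both are of peak type. Let $\Gamma'$ be the limiting spread of the energies on the bonds $j,\dots,l$.

*Step 4: the function $g$ in a degenerate sample.* We show that, at fixed $\lambda t$,

$$\lambda\tilde g\simeq\frac{Y_+Y_-}{Y_++Y_-}\tag{21}$$

in cases (a) and (b), and in case (c) when $\Gamma'>\Gamma_s$.

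Let $b$ be the lower bond of $B$. Its limiting energy is below $v+\Gamma$, so $\zeta_b\ll Y_\pm$. If the other bond of $B$ has much smaller $r$, it is negligible by Eq. (12). Otherwise the two bonds are tied wells, and a wall passes between them in a time of order one. In both situations, Eq. (12) shows that $G$ and the left side of Eq. (14) are asymptotic to $\lambda^{-1}Y_+Y_-/(Y_++Y_-)$.

For the upper bound, take $t_1=e^{\Gamma_1/T}$, with $\Gamma_1$ just below $\Gamma$ in cases (a) and (b), and just below $\Gamma'$ in case (c). We choose it close enough that no other nearby energy difference lies between these two values. In case (c) we also require $\Gamma_1>\Gamma_s$.

Apply Eq. (19) at $\lambda=1/t_1$, and use the upper bound (15) with $n$ a lowest bond among $j,\dots,l$. This gives

$$\int_0^{t_1}g=o\big(e^{(v+\Gamma)/T}\big)=o(G).$$

It remains to show that the sum in Eq. (14) has upper limit at most $1$. The $\Gamma_1$-cell containing $b$ contributes at most $1$, by the remark after the Lemma. Its two bounding peaks have $S_n(t_1)\to0$. The other terms are dominated by $2^{-\nu_n}$, and each tends to zero for the following reasons.

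In cases (a) and (b), $S_n(t_1)\to0$ for the bonds between the cell and the well $n_0$ of a neighboring cell. A wall starting at $n_0$ or beyond must go from $n_0$ to the intervening peak $M$. By the choice of $\Gamma_1$, we have $x_M-x_{n_0}>\Gamma$. Reversibility bounds the probability of doing so within a time $u$ by $uc_{n_0}/c_M$. Hence $H_n\to0$.

In case (c), the bounding peaks are $j$ and $l$. A wall at $l+1$ reaches $l'$ before $l$ with probability tending to one, because $m_{l+1}$ dominates the resistance between $l$ and $l'$. From $l'$, it returns to $l$ within a time $u$ with probability at most $uc_{l'}/c_l$, which vanishes for $u=O(t)$. The left side is symmetric, so $H_n\to0$ outside $j,\dots,l$. This proves Eq. (21).

*Step 5: the three limits.* As functions of $u/t$, both $te^{v/T}K$ and $e^{-v/T}g$ are decreasing. Their Laplace transforms converge, by Eqs. (12), (17) and (21). They therefore converge as measures on $[0,\infty)$, and locally uniformly on $(0,\infty)$. We invert the transforms in each case.

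(a) Here $g\simeq c_jc_l/(c_j+c_l)$, while $K$ concentrates at $u/t=0$ with total weight $1/(c_j+c_l)$.

If $\Gamma'<\Gamma_{t-s}$, Eq. (15) shows that $\tilde K$ still has this value at $\lambda=e^{-\Gamma_2/T}$, for $\Gamma'<\Gamma_2<\Gamma_{t-s}$. The whole weight then lies at times before $t-s$. If $\Gamma'>\Gamma_{t-s}$, the lower bound (15), with $n$ the highest bond between $j$ and $l$, gives $\tilde K(1/(t-s))=o(r_l)$. So

$$I\to\frac{\mathbf 1\{\Gamma'<\Gamma_{t-s}\}}{4\cosh^2(\omega/2)}.$$

(b) Take $j$ to be the well and $l$ the peak; the mirror case contributes equally. Then $K\simeq e^{-u/\tau}/(2c_l)$ and $g\simeq c_je^{-u/\tau}$, with $\tau=2c_l/c_j$. Since $t/\tau\to e^{-\omega}/2$,

$$I\to(1-q)\,\tfrac12e^{-\omega}\exp\big(-\tfrac12e^{-\omega}\big).$$

(c) Here $K\simeq1/[2(c_j+c_l)]$. If $\Gamma'>\Gamma_s$, then $g$ concentrates at $u/t=0$ with weight $2c_jc_l/(c_j+c_l)$. By Step 4, a negligible part of this weight lies before $t_1$, and $t_1>s$.

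If $\Gamma'<\Gamma_s$, choose $s'=e^{\Gamma_2/T}$ with $\Gamma'<\Gamma_2<\Gamma_s$. A wall leaves the bonds $j,\dots,l$ in a mean time $O(e^{\Gamma'/T})$. As in Step 4, it does not return before time $t$, with probability tending to one. Equation (11) with $t_1=0$ then gives

$$\int_{s'}^tg\le e\,G(1/t)\sum_nP_n\big(W\text{ visits }B\text{ during }[s',t]\big)=o(c_l),$$

since each term vanishes and is at most $e\,2^{-\nu_n}$. Splitting $I$ at $t/2$ shows that $I\to0$. Altogether,

$$I\to\frac{\mathbf 1\{\Gamma'>\Gamma_s\}}{4\cosh^2(\omega/2)}.$$

*Step 6: the disorder average.* Apart from the indicators and the factor $1-q$, each limit integrates to $1$ over $\omega$.

In case (a), the condition $\Gamma'<\Gamma_{t-s}$ confines the bonds between $j$ and $l$ to $(v,v+\Gamma_{t-s})$. On each side, this replaces one factor $1/Q_\Gamma(v)$ in Eq. (18) by $1/Q_{\Gamma_{t-s}}(v)$. In case (c), the excluded event $\Gamma'<\Gamma_s$ confines them to $(v+\Gamma-\Gamma_s,v+\Gamma)$. We obtain

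$$\chi\to2\int_{x_-}^{x_+-\Gamma}\!dv\left\{\phi_w^2\,\frac{Q_\Gamma(v)^2}{Q_{\Gamma_{t-s}}(v)^2}+2(1-q)\,\phi_w\phi_p+\phi_p^2\left[1-\frac{Q_\Gamma(v)^2}{Q_{\Gamma_s}(v+\Gamma-\Gamma_s)^2}\right]\right\}.\tag{22}$$

For uniform bonds, each $Q_{\Gamma_u}$ here equals $\delta_u/\Delta$, and

$$\int\phi_w^2=\int\phi_p^2=2\int\phi_w\phi_p=\frac1{3\delta_t}.$$

With $L(u)\to24\epsilon/\delta_u$, Eq. (22) becomes Eq. (4).

For edge exponent $\kappa$, substitute $v=x_-+\delta_t\xi$ and let the $\delta_u\to0$ at fixed ratios. Equation (9) gives $L\propto\delta_t^{-\kappa}$. Equation (22) becomes $\delta_t^{-1}$ times a positive function of $q$ and the ratios of the $\delta_u$. Hence $\chi\propto L^{1/\kappa}$, which completes the proof of Theorem 1. ∎

The negative exponent has a simple origin. The surviving wells and peaks lie within $\delta_t$ of the band edges. A spin therefore finds a degeneracy to within $T$ with probability of order $T/\delta_t$, and it then responds with strength $1/T$. As the domains grow, $\delta_t$ shrinks and the response increases.

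At fixed $t/s$, Eq. (4) reads

$$T\chi\simeq\frac{2\,(2-s/t)}{3\ln(t^*/s)}.$$

This depends only on $t/s$ and $t^*/s$. A data collapse at fixed $t^*/s$, of the kind used in Ref. [2], thus occurs even when $az=-1$, because it changes $\epsilon/T$ along with $s$. The values used there, $t^*/s\le1.1$, lie outside the activated regime and do not conflict with Eq. (4).

Finally, we prove Theorem 2 by standard homogenization. As $T\to0$ at fixed $\epsilon/T$, killing disappears. We may take $c_j=e^{2(J_j-1)/T}$ and $m_i=c_{i-1}+c_i$, and Eq. (10) becomes $T\chi=2\overline I$.

We use two known facts about a nearest-neighbor walk whose weights and resistances are stationary, ergodic, and bounded above and below [11]. In almost every sample, it converges to Brownian motion, with variance per unit time equal to $2$ divided by the product of the mean weight and the mean resistance. Its transition probabilities are at most $cu^{-1/2}$. For both $X$ and $W$ this variance is $D=1/(\overline{c_0}\;\overline{r_0})$, which is the value in Eq. (5).

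By the spectral theorem, the Dirichlet energy of $p_u(0,n)/m_n$ is at most $cu^{-3/2}$. Hence $\sqrt u\,p_u(0,n)/m_n$ is equicontinuous in $n/\sqrt u$, and the same holds for $W$. With the ergodic theorem, this gives the local limits

$$\frac{p_u(i,n)}{m_n}\simeq\frac{\Phi_u(n)}{2\overline{c_0}},\qquad\frac{w_u(n,b)}{r_b}\simeq\frac{\Phi_u(n)}{\overline{r_0}},$$

for fixed $i,b$ and $n=O(\sqrt u)$. Here $\Phi_u$ is the Gaussian density of variance $Du$.

Let $X$ and $X'$ be independent walks from $i<i'$. Exchanging them after their first meeting [12] gives $S_{ii'}=\mathbb E\operatorname{sgn}(X'_u-X_u)$. Subtract the same expectation for two walks from $i$, which is zero, and use Eq. (8):

$$S_{ii'}(u)=\sum_np_u(i,n)\sum_{i\le b<i'}\big[w_u(n,b)+w_u(n-1,b)\big]\simeq\frac{2\sum_{i\le b<i'}r_b}{\overline{r_0}\,\sqrt{4\pi Du}}.$$

Since $1/L=\overline{S_0}/2$, this proves Eq. (5). It also gives

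$$2K(t-u)\,g(u)\simeq\frac1{\sqrt2\,\pi\sqrt{u(t-u)}},$$

from which the disorder has dropped out. The bound $cu^{-1/2}$ justifies averaging and integrating over $u$, and we obtain $T\chi$ in Eq. (6).

Lastly, Eq. (7) gives

$$1-C=\overline{\mathbb E\big[\operatorname{sgn}(X_{t-s})\operatorname{sgn}(X_t-X'_s)\big]}$$

for independent walks from $0$. The two arguments become Gaussian with correlation coefficient $\sqrt{(t-s)/(t+s)}$. The arcsine formula for the signs of Gaussian variables then yields $C$ in Eq. (6). ∎

In summary, we have solved the random bond Ising chain in its activated and diffusive regimes. In the activated regime, the growth law is logarithmic, SU fails, and the susceptibility grows with the domain size. The exponent $az=-1/\kappa$ depends on the bond distribution, so the formula $az=(d-1)/2$ does not extend to activated coarsening in general. In the diffusive regime, SU and $a=0$ hold exactly.

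We have not computed the scaling functions inside the crossover window, and we make no claim about $d=2$. For large $\epsilon/T$, both Eq. (2) and Eq. (5) take the form of $\ln t^*$ times a function of $t/t^*$. This matching suggests, without proving it, a crossover length of order $\epsilon/T$ rather than the exponentially large one proposed in Ref. [3].

**References**

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] E. Lippiello, A. Mukherjee, S. Puri and M. Zannetti, EPL **90**, 46006 (2010); arXiv:1006.0934.

[3] F. Corberi, E. Lippiello, A. Mukherjee, S. Puri and M. Zannetti, arXiv:1010.2951. See also the review by F. Corberi, arXiv:1504.00104.

[4] H. H. Chen and S. Ma, J. Stat. Phys. **29**, 717 (1982); R. E. Blundell and A. J. Bray, J. Phys. A **26**, 5237 (1993); H. Rieger, J. Kisker and M. Schreckenberg, arXiv:cond-mat/9405042.

[5] D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E **64**, 066107 (2001). Our Lemma follows the localization argument of A. O. Golosov, Commun. Math. Phys. **92**, 491 (1984).

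[6] R. L. Jack and P. Sollich, arXiv:0908.3492.

[7] A. J. Bray, J. Phys. A **22**, L67 (1989); E. Lippiello and M. Zannetti, Phys. Rev. E **61**, 3369 (2000); C. Godrèche and J. M. Luck, J. Phys. A **33**, 1151 (2000).

[8] R. J. Glauber, J. Math. Phys. **4**, 294 (1963); D. Siegmund, Ann. Probab. **4**, 914 (1976); L. R. G. Fontes, M. Isopi and C. M. Newman, Probab. Theory Relat. Fields **115**, 417 (1999).

[9] A. Barrat, Phys. Rev. E **57**, 3629 (1998). See also M. Henkel, M. Paessens and M. Pleimling, arXiv:cond-mat/0310761.

[10] F. Corberi, C. Castellano, E. Lippiello and M. Zannetti, arXiv:cond-mat/0311046.

[11] C. Stone, Illinois J. Math. **7**, 638 (1963); K. Kawazu and H. Kesten, J. Stat. Phys. **37**, 561 (1984); E. A. Carlen, S. Kusuoka and D. W. Stroock, Ann. Inst. H. Poincaré Probab. Statist. **23**, 245 (1987).

[12] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).
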